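# Hysteresis under the time derivative: failure of directional differentiability, and optimality conditions without it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parabolic equations with scalar hysteresis in a lower-order term have Hadamard directionally differentiable solution maps. We show that this fails for the basic quasilinear model $\partial_t(y+\mathcal W[y])-\Delta y=u$. For every nonzero Prandtl–Ishlinskii operator $\mathcal W$ and in every dimension, there are a smooth state and a smooth direction for which the difference quotients have no limit, even as distributions. We nevertheless derive an optimality system at every local minimizer of the associated control problem, with no assumption on the free boundary. For the play operator it includes the sign conditions of strong stationarity.

## 1. Introduction

### 1.1 The equation

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded Lipschitz domain and $Q=\Omega\times(0,T)$. Let $N_r(s)$ be the normal cone of $[-r,r]$ at $s$, which is empty for $|s|>r$. The *play* $w_r=\mathcal P_r[y]$ and the *stop* $s_r=y-w_r$ are defined at each $x$ by
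$$\partial_tw_r\in N_r(s_r),\qquad w_r(0)=0 .$$
They satisfy $\partial_tw_r\,\partial_ts_r=0$ a.e., so $|\partial_tw_r|\le|y_t|$.

Fix a finite positive Borel measure $\nu\ne0$ on $(0,\infty)$, with mass $|\nu|$. The *Prandtl–Ishlinskii operator* is $\mathcal W[y]=\int w_r\,d\nu(r)$. We study
$$\partial_t\big(y+\mathcal W[y]\big)-\Delta y=u\ \text{ in }Q,\qquad y|_{\partial\Omega}=0,\qquad y(0)=0. \tag{1}$$
This is the model equation for diffusion with a hysteretic constitutive law, as in ferromagnetism and porous media [14].

Put $H=L^2(\Omega)$, $V=H_0^1(\Omega)$ and $\mathcal H=H\times L^2(\Omega\times(0,\infty);dx\,d\nu)$. We use the following known fact ([14]; in this form, [15, Section 3]). For each $u\in L^2(Q)$, problem (1) has a unique solution $y=S(u)$ with
$$(y,w)\in H^1(0,T;\mathcal H),\qquad y\in L^\infty(0,T;V),\qquad \Delta y\in L^2(Q).$$

### 1.2 Previous results

Brokate and Krejčí [6] proved that scalar hysteresis operators are directionally differentiable. Münch [12] deduced Hadamard directional differentiability for reaction–diffusion systems with a stop operator in the reaction term, and derived an adjoint system in [13]. Brokate, Fellner and Lang-Batsching [5] proved Bouligand and Newton differentiability for $y_t-\Delta y=u+\mathcal W[y]$. In these PDE results the hysteresis is of lower order.

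For evolution variational inequalities, directional differentiability is known for the parabolic obstacle problem (Christof [7]) and for its bilateral version (Blomeyer and Christof [2]). Brokate and Christof [4] proved it for vector plays with non-obtuse polyhedral characteristic. They also gave counterexamples, which use an obtuse corner and Lipschitz inputs. Optimality systems with the strong sign conditions of Mignot and Puel [10] were obtained from such derivatives in [7] and, for a scalar stop without diffusion, in [3].

To my knowledge, differentiability was undecided for (1), and no optimality system was known.

### 1.3 New results

**Theorem A.** *There are $u\in L^\infty(Q)$ with $S(u)\in C^\infty(\overline Q)$, and $h\in C_c^\infty(Q)$, such that*
$$\frac{S(u+\tau h)-S(u)}{\tau}\quad\text{has no limit in }\mathcal D'(Q)\text{ as }\tau\downarrow0 .$$
*For a single play, $\nu=c\delta_r$, one can take $u\in C^\infty(\overline Q)$. If $\nu((0,\varepsilon))>0$ for all $\varepsilon>0$, the controls at which some $h\in C_c^\infty(Q)$ has this property are dense in $L^2(Q)$.*

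In particular, the reduced tracking functional $\frac12\|S(u)-y_d\|^2$ can fail to be directionally differentiable for smooth $y_d$. The mass of $\nu$ may be arbitrarily small, so (1) may be arbitrarily close to the heat equation.

The usual route to sharp optimality conditions is therefore closed. Our second theorem avoids it. Let $j\in C^1(L^2(Q))$, $\kappa>0$, and $J(u)=j(S(u))+\frac\kappa2\|u\|^2_{L^2(Q)}$.

**Theorem B.** *Let $u$ be a local minimizer of $J$ in $L^2(Q)$, with state $(y,w)$, and let $g=\nabla j(y)$. Then $p:=-\kappa u$ lies in $L^2(0,T;V)$, and there is $q=(q_r)$ with $(p,q)\in L^\infty(0,T;\mathcal H)$ such that the following hold.*

**(B1)** *For all $\phi\in H^1(0,T;H)\cap L^2(0,T;V)$ with $\phi(0)=0$,*
$$\int_Q\Big(p+\int q_r\,d\nu\Big)\phi_t+\nabla p\cdot\nabla\phi=\int_Qg\phi .$$

**(B2)** *We have $q_r=p$ a.e. where $\partial_tw_r\ne0$. For a.e. $(x,r)$, the function $q_r(x,\cdot)$ is a.e. constant on each component of $\{t\in[0,T]:|s_r(x,t)|<r\}$, and is zero on a component containing $T$.*

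**(B3)** *For each convex $\Phi\in C^2(\mathbb R)$ with bounded $\Phi'$ and $\Phi''$, there is a square integrable $\overline\Phi_r\ge\Phi(q_r)$ with*
$$-\partial_t\Big(\Phi(p)+\int\overline\Phi_r\,d\nu\Big)-\Delta\Phi(p)\le g\,\Phi'(p)\quad\text{in }\mathcal D'(Q).$$
*It equals $\Phi(p)$ where $\partial_tw_r\neq0$ and is constant on the components in (B2).*

**(B4)** *If $\nu=c\delta_r$, then $q$ is unique and, dropping the index $r$,*
$$\pm(q-p)\ge0\ \text{ a.e. on }\{s=\pm r\},\qquad \int_Qq\,\partial_t(v-s)\ge0$$
*for every $v\in H^1(0,T;H)$ with $v(0)=0$ and $w_t\in N_r(v)$ a.e.*

Condition (B3) is a weak form of the transmission condition on the free boundary; see the remark at the end. Condition (B4) gives the Mignot–Puel sign conditions on the biactive set, where $|s|=r$ and $w_t=0$. These are necessary conditions. I do not claim that they conversely imply primal stationarity.

### 1.4 The mechanism behind Theorem A

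A perturbation $(\eta,\omega)$ of $(y,w)$ behaves like a pair of temperatures. The first diffuses, the second is frozen, and they equalize wherever the play moves. By designing $y$ we can schedule these contacts. Although each contact dissipates energy, a suitable schedule moves a pattern stored in $\omega$ from one spatial frequency to another, quickly and almost without loss.

We send a pattern to infinite frequency as $t\uparrow T/2$ and then bring it back, reversing its sign at each step of the return. Step $n$ is driven by oscillations of $y$ of amplitude $\delta_n$. A perturbation of size $\tau$ with $\delta_{N+1}\ll\tau\ll\delta_N$ feels exactly $N$ steps each way. It therefore returns with sign $(-1)^N$.

The cascade is inspired by Depauw's example for the transport equation [8]. Lemma 4 is the principle of counter-current heat exchange, in the form discussed in [11]. Lemma 3 is related to the singular behaviour of the heat equation on rough graphs $t=t(x)$ found by Kaufman and Wu [9]. No result of these papers is used.

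## 2. A stability lemma

Given $u,h\in L^2(Q)$, let $(y,w)$ be the solution for $u$. Write the solution for $u+\tau h$ as $(y,w)+\tau Z_\tau$, where $Z_\tau=(\eta^\tau,\omega^\tau)$.

**Lemma 1.** *Let $I=[t_0,t_1]$. Let $Z=(\eta,\omega)\in H^1(I;\mathcal H)$ with $\eta\in L^2(I;V)$, and let $\mu=(\mu_r)$ be square integrable. Suppose*
$$\partial_tw_r+\tau\mu_r\in N_r\big(s_r+\tau(\eta-\omega_r)\big)\quad\text{a.e.}, \tag{2}$$
$$\eta_t-\Delta\eta+\int\mu_r\,d\nu-h=e_0+\operatorname{div}F,\qquad \partial_t\omega_r-\mu_r=e_r .$$
*Then, with $e=(e_0,(e_r))$,*
$$\sup_I\|Z_\tau-Z\|\le\|(Z_\tau-Z)(t_0)\|+\|F\|_{L^2(\Omega\times I)}+\|e\|_{L^1(I;\mathcal H)} .$$

*Proof.* Put $\Xi=(\xi,(\xi_r))=Z_\tau-Z$ and $\lambda_r=\partial_t\omega^\tau_r-\mu_r$. Then
$$\xi_t-\Delta\xi+\int\lambda_r\,d\nu=-e_0-\operatorname{div}F,\qquad\partial_t\xi_r-\lambda_r=-e_r .$$
Monotonicity of $N_r$ gives $\lambda_r(\xi-\xi_r)\ge0$. Testing with $\Xi$ yields $\frac12\frac d{dt}\|\Xi\|^2\le\|e\|\|\Xi\|+\frac14\|F\|^2$, and integration gives the claim. ∎

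Taking $Z=0$ and $\mu=0$ shows that $\sup_t\|Z_\tau(t)\|\le\|h\|_{L^1(0,T;H)}$.

## 3. Moving a pattern between frequencies

Fix $c>0$ and an open cube $D\Subset\Omega$. Let $\mathcal X=H\times H$, with norm $(\|\eta\|^2+c\|\omega\|^2)^{1/2}$. We use two kinds of linear contractions of $\mathcal X$:

- *Diffusion:* $G_t(\eta,\omega)=(e^{t\Delta}\eta,\omega)$, with the Dirichlet heat semigroup.
- *Contact on $A$:* $P_A$ replaces both $\eta$ and $\omega$ on $A$ by $(\eta+c\omega)/(1+c)$, and changes nothing elsewhere. It is an orthogonal projection.

For $n\ge 1$, cut $D$ into $2^n$ congruent open slabs parallel to a fixed face. Let $R_n$ be alternately $1$ and $-1$ on these slabs, and $0$ outside $D$. The *Walsh functions*, meaning $1_D$ and the products of distinct $R_n$, are orthogonal and have norm $|D|^{1/2}$. Put
$$f_n^\pm=1_D\pm R_n\ge0 .$$

A *protocol* is a finite product of operators $G_t$ and $P_A$, where each $A$ is a finite union of slabs. Its *duration* is the sum of the times $t$.

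**Proposition 2.** *For every $\varepsilon>0$ there is $N(\varepsilon)$ with the following property. For all distinct $n,n'\ge N(\varepsilon)$ there are protocols $M,M'$ of duration less than $\varepsilon$ such that, for both signs,*
$$\|M(0,f_n^\pm)-(0,f_{n'}^\pm)\|<\varepsilon,\qquad\|M'(0,f_n^\pm)-(0,f_{n'}^\mp)\|<\varepsilon .$$

We first work in a finite model. Let $\Theta=\{\pm1\}^\ell$, and give $\{\pm1\}^K\times\Theta$ the uniform probability. Its points are written $(b_1,\dots,b_K,\theta)$. Consider pairs of functions on this set, with squared norm $\mathbb E(\eta^2+c\omega^2)$.

Define $P_B$ as above for any subset $B$. For $0\le j\le K$, let $E_j$ replace $\eta$ by its conditional expectation given $b_1,\dots,b_j$, leaving $\omega$ unchanged. Let $\mathcal G_K$ be the closure of the set of finite products of these orthogonal projections. It is a semigroup of contractions that preserve $\mathbb E(\eta+c\omega)$.

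For nonempty $B\subset\Theta$, let $\mathsf A_B$ replace a function $f:\Theta\to\mathbb R$ on $B$ by its mean over $B$. The next lemma says that we can average $\omega$ while passing almost no heat to $\eta$.

**Lemma 3.** *Fix $\Theta$ and $B$. There are $T_K\in\mathcal G_K$ such that, for every $f:\Theta\to\mathbb R$,*
$$\|T_K(0,f)-(0,\mathsf A_Bf)\|\to0\qquad(K\to\infty).$$

*Proof.* A *node of level $j$* is a set obtained by fixing $b_1,\dots,b_j$. For a node $v$, write $v_B=v\cap\{\theta\in B\}$.

If $v$ has level $K$, let $T_v=\lim_k(E_KP_{v_B})^k$. This is the orthogonal projection onto the common fixed space of the two factors. If $v$ has level $j<K$ and children $v',v''$, let
$$T_v=E_jT_{v''}E_jT_{v'} .$$
Let $\bar f$ be the mean of $f$ over $B$, let $\lambda=c|B|/|\Theta|$, and define
$$\vartheta_0=\frac\lambda{1+\lambda},\qquad1-\vartheta_{i+1}=\Big(1-\frac{\vartheta_i}2\Big)^2 .$$
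Since $\vartheta_{i+1}=\vartheta_i-\vartheta_i^2/4$, we have $\vartheta_i\downarrow0$.

Let $v$ have level $j$. Suppose that $\eta$ is constant on each node of level $j$, and that $\eta=e$ and $\omega=f$ on $v$. We claim that $T_v$

- changes nothing outside $v$;
- changes $\eta$ on $v$ to the constant $e+\vartheta_{K-j}(\bar f-e)$;
- changes $\omega$ only on $v_B$, where its new values lie between $e$ and $\bar f$.

For $j=K$, the projection gives both $\eta|_v$ and $\omega|_{v_B}$ the value $(e+\lambda\bar f)/(1+\lambda)$, which proves the claim. For $j<K$, apply the claim to the two children in turn. Each of $E_jT_{v'}$ and $E_jT_{v''}$ multiplies the constant $\bar f-\eta|_v$ by $1-\vartheta_{K-j-1}/2$. The claim follows by induction.

Let $T_K$ be the operator of the root and put $(\eta,\omega)=T_K(0,f)$. Then $\eta=\vartheta_K\bar f$. The function $\omega-\mathsf A_Bf$ has one sign and is bounded by $|\bar f|$. Conservation of $\mathbb E(\eta+c\omega)$ gives $c\,\mathbb E|\omega-\mathsf A_Bf|=\vartheta_K|\bar f|$. Hence the squared error is at most $2\vartheta_K\bar f^2$. ∎

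**Lemma 4.** *Let $\pi$ be a permutation of $\{\pm1\}^2$. There are finite products $\mathsf A^{(\ell)}$ of operators $\mathsf A_B$ such that, for every $f=f(\theta_1,\theta_2)$,*
$$\mathbb E|\mathsf A^{(\ell)}f-f\circ\pi|^2\to0\qquad(\ell\to\infty).$$

*Proof.* The values of $(\theta_1,\theta_2)$ divide $\Theta$ into four cells of $L=2^{\ell-2}$ points. Since the operators are contractions, it suffices to treat the transposition of two cells $C=\{x_1,\dots,x_L\}$ and $C'=\{x_1',\dots,x_L'\}$.

Average over the pairs $\{x_i,x_j'\}$ in lexicographic order of $(i,j)$. This fixes $1_{C\cup C'}$ and the indicators of the other two cells. It remains to follow $1_C$.

Think of a unit of mass as a particle which, at step $(i,j)$, moves to $x_i$ on heads and to $x_j'$ on tails. The next step involving it is then $(i,j+1)$ or $(i+1,j)$, respectively. A particle starting at $x_i$ ends in $C$ only if there are at least $L$ heads in its first $2L-i$ fair tosses. By Chebyshev's inequality, this has probability at most $\min(1,2L/i^2)$.

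So the mass remaining in $C$ is $O(\sqrt L)$. The image of $1_C$ takes values in $[0,1]$, is supported in $C\cup C'$, and has total mass $L$. Its mean square distance from $1_{C'}$ is therefore $O(L^{-1/2})$. ∎

*Proof of Proposition 2.* Apply Lemma 4 to $\pi(\theta_1,\theta_2)=(\theta_2,\theta_1)$ and to $(-\theta_2,\theta_1)$, and then apply Lemma 3 to each factor. Errors add, because all operators are contractions. We obtain $\ell$, $K$ and finite products $U,U'$ of the $E_j$ and $P_B$ with
$$\|U(0,1\pm\theta_1)-(0,1\pm\theta_2)\|,\ \ \|U'(0,1\pm\theta_1)-(0,1\mp\theta_2)\|<\tfrac12\varepsilon|D|^{-1/2}.$$
Let $k$ bound their numbers of factors, and let $\varepsilon'>0$.

Choose $t_0,n_1,t_1,\dots,t_K,n_{K+1}$ in this order, as follows. Given $n_1<\dots<n_j$, choose $0<t_j<\varepsilon/k$ so that
$$\|e^{t_j\Delta}\psi-\psi\|<\varepsilon'$$
for the $2^j$ Walsh functions formed from $R_{n_1},\dots,R_{n_j}$. The operator $e^{t_j\Delta}$ is compact, so only finitely many Walsh functions satisfy $\|e^{t_j\Delta}\psi\|\ge\varepsilon'$. Choose $n_{j+1}$ larger than $n_1,\dots,n_j$ and than every index occurring in those functions. Put $N(\varepsilon)=n_{K+1}$.

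Now let $n,n'\ge N(\varepsilon)$ be distinct. Define a map $\Lambda$ from the finite model to $\mathcal X$ by substituting
$$b_j=R_{n_j},\qquad\theta_1=R_n,\qquad\theta_2=R_{n'}$$
on $D$, substituting further distinct $R_i$ with $i\ge N(\varepsilon)$ for $\theta_3,\dots,\theta_\ell$, and extending by zero.

Then $|D|^{-1/2}\Lambda$ is an isometry, and $\Lambda P_B=P_A\Lambda$ for a finite union of slabs $A$. Expanding $\eta$ in Walsh functions gives
$$\|G_{t_j}\Lambda-\Lambda E_j\|\le2^{(K+\ell)/2}\varepsilon' .$$
Replace each $E_j$ by $G_{t_j}$ and each $P_B$ by the corresponding $P_A$ in $U$ and $U'$. If $\varepsilon'$ is small in terms of $\varepsilon,k,K,\ell$, this gives $M$ and $M'$. ∎

## 4. Realizing protocols in the nonlinear equation

Choose $a>0$ with $\nu(\{a\})=0$ and $c:=\nu((0,a))>0$. Then
$$\iota(\eta,\omega)=(\eta,\ \omega1_{\{r<a\}})$$
is an isometry from $\mathcal X$ into $\mathcal H$. Fix $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on $D$. For $0<\rho<a/2$, put
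$$\mathcal E_\rho=(0,\rho)\cup(a-\rho,a+\rho),\qquad\varpi(\rho)=\nu(\mathcal E_\rho)+\nu(\mathcal E_\rho)^{1/2}.$$
Note that $\varpi(\rho)\to0$ as $\rho\to0$.

We prescribe the state and define the control by (1). Our states have the form $y=m-\gamma$, where $m,\gamma\in C^\infty(\overline Q)$ vanish for $x\notin\operatorname{supp}\chi$ and
$$m(0)=0,\qquad m_t\ge0,\qquad0\le\gamma\le m,\qquad\gamma\,m_t=0. \tag{3}$$
Thus $m$ is the running maximum of $y$, and $\gamma$ is the gap below it. The resulting control is bounded, since $|\partial_tw_r|\le|y_t|$.

The play $w_r$ increases only when $w_r=y-r$, and decreases only when $w_r=y+r>0$. Hence $0\le w_r\le(m-r)^+$. Since also $w_r\ge y-r$, we have $w_r=(m-r)^+$ whenever $\gamma=0$.

Call a closed time interval *$\rho$-flat* if $\gamma=0$ at its left endpoint and, throughout the interval,
$$\gamma\le\rho/2,\qquad|m-a\chi|\le\tfrac\rho21_D .$$
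On such an interval $(m-r)^+$ solves the play inclusion for $r\ge\rho$. By uniqueness,
$$w_r=(m-r)^+\qquad(r\ge\rho). \tag{4}$$

**Lemma 5.** *Let $I=[t_0,t_1]$ lie in a $\rho$-flat interval. Let $z=(\eta,\omega)\in H^1(I;\mathcal X)$, $\eta\in L^2(I;V)$ and $\mu\in L^2(I;H)$ satisfy, almost everywhere:*

*(i) $\tau(|\eta|+|\omega|)\le\rho/2$;*

*(ii) on $D$, the functions $m_t+\tau\mu$ and $\gamma+\tau(\omega-\eta)$ are nonnegative and have product zero;*

*(iii) off $D$, $\omega=\mu=0$ and $\tau\eta\le\gamma+(\rho-m)^+$.*

*Suppose $\eta_t+c\mu-\Delta\eta-h=e+\operatorname{div}F$. Then*
$$\sup_I\|Z_\tau-\iota z\|\le\|(Z_\tau-\iota z)(t_0)\|+\|F\|_{L^2}+\|(e,\omega_t-\mu)\|_{L^1(I;\mathcal X)}+\varpi(\rho)\mathcal B,$$
*where $\mathcal B=2\sup_I(\|\eta\|+\|\omega\|)+\|\eta_t\|_{L^1(I;H)}+\|\mu\|_{L^1(I;H)}$.*

*Proof.* Define
$$(\omega_r,\mu_r)=\begin{cases}(\omega,\mu),&\rho\le r\le a-\rho,\\(\eta,0),&r\in\mathcal E_\rho,\\(0,0),&r\ge a+\rho .\end{cases}$$
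We check (2), using (4).

- For $r\in\mathcal E_\rho$, it is the unperturbed inclusion.
- For $r\ge a+\rho$, we have $w_r=0$ and $|y+\tau\eta|\le r$.
- For $\rho\le r\le a-\rho$ and $x\in D$, we have $\partial_tw_r=m_t$. The argument of $N_r$ is $r-\gamma-\tau(\omega-\eta)\in[0,r]$, so (ii) gives (2).
- For the same $r$ and $x\notin D$, the left side of (2) is zero. The argument $\min(m,r)-\gamma+\tau\eta$ lies in $[-r,r]$ by (i) and (iii).

The residuals in Lemma 1 differ from those in the statement in two ways. There is a multiple of $\mu$, with coefficient at most $\nu(\mathcal E_\rho)$ in absolute value, in $e_0$. There is also $e_r=\eta_t$ for $r\in\mathcal E_\rho$. Finally, $(\eta,(\omega_r))$ is within $\nu(\mathcal E_\rho)^{1/2}(\|\eta\|+\|\omega\|)$ of $\iota z$. Lemma 1 now gives the estimate. ∎

A *profile on $I$* is a pair $\hat m,\hat\gamma\in C^\infty(\overline Q)$ with
$$\hat m(0)=0,\quad0\le\hat m_t\in C_c^\infty(D\times I^\circ),\quad\hat\gamma\in C_c^\infty(\Omega\times I^\circ),\quad0\le\hat\gamma\le\chi,\quad\hat\gamma\hat m_t=0 .$$
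A *bump* on an interval is a smooth function $\alpha$ that vanishes near the endpoints, increases to $1$ on the first third, equals $1$ on the middle third, and decreases on the last third. Its running maximum $\bar\alpha$ is smooth.

**Proposition 6.** *Let $M$ be a protocol, and let $I=[t_0,t_1]$ be longer than its duration. Let $f^\pm,\tilde f^\pm$ be bounded nonnegative functions vanishing off $D$, with $\|M(0,f^\pm)-(0,\tilde f^\pm)\|<\varepsilon$.*

*There are a profile $(\hat m,\hat\gamma)$ on $I$, a number $\rho_*>0$, and numbers $\tau_*(\rho,\delta)>0$ for $\rho\le\rho_*$ and $0<\delta\le a$, with the following property. Suppose $I$ is $\rho$-flat and*
$$m_t=\delta\hat m_t,\qquad\gamma=\delta\hat\gamma,\qquad h=0\qquad\text{on }I .$$
*Then, for $\tau\le\tau_*(\rho,\delta)$ and both signs,*
$$\|Z_\tau(t_1)-\iota(0,\tilde f^\pm)\|\le\|Z_\tau(t_0)-\iota(0,f^\pm)\|+2\varepsilon .$$

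*Proof.* Write $M=M_k\cdots M_1$ and put $\varepsilon'=\varepsilon/(6k)$. For each sign, let $z_0=(0,f^\pm)$ and $z_i=M_iz_{i-1}$. Choose
$$z_i'\in C_c^\infty(\Omega)\times C_c^\infty(D),\qquad\|z_i'-z_{i-1}\|\le\varepsilon' .$$
If $M_i=P_A$, we also require that $z_i'$ vanish near the null set $\partial A$.

Divide $I$ into an opening interval, $k$ blocks and a closing interval. On each piece we apply Lemma 5, with $\mathcal B$ bounded independently of $\rho,\delta,\tau$. The test functions are uniformly bounded, so (i) holds for small $\tau$. During the blocks we take $\hat\gamma=\chi$ off $D$. There
$$\gamma+(\rho-m)^+=\delta\chi+(\rho-a\chi)^+\ge\delta\rho/a,$$
so (iii) also holds for small $\tau$.

*Opening and closing intervals.* Let $\hat m_t=0$, and let $\hat\gamma$ pass smoothly from $0$ to $\chi$, respectively from $\chi$ to $0$. Use the constant triples $(\eta,\omega,\mu)=(0,f^\pm,0)$ and $(0,\tilde f^\pm,0)$. They satisfy (ii) and (iii) because the patterns are nonnegative. Their residuals vanish.

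In block $i$, write $z_i'=(\eta^0,\omega^0)$. We construct a test trajectory from $z_i'$ to $M_iz_i'$.

*Diffusion block, $M_i=G_t$.* The block has length $t$, with $\hat m_t=0$ and $\hat\gamma=\chi$. Let $\eta$ solve the heat equation starting from $\eta^0$, and let $\omega=\omega^0$ and $\mu=0$. The maximum principle bounds $\eta$. Since $\gamma=\delta$ on $D$, condition (ii) holds for small $\tau$. The residuals vanish.

*Contact block, $M_i=P_A$.* Put $\sigma=1_A(\eta^0-\omega^0)\in C_c^\infty(A)$. Choose $\phi_1,\phi_2\in C_c^\infty(A;[0,1])$ with $\phi_2=1$ on $\operatorname{supp}\sigma$ for both signs, and $\phi_1=1$ on $\operatorname{supp}\phi_2$. Let $\alpha$ be a bump on the block, and let $\beta$ increase smoothly from $0$ to $1$ within its middle third. Set
$$\hat\gamma=\chi-\alpha\phi_1,\qquad\hat m_t=\beta'\phi_2 .$$
Then $\hat\gamma\hat m_t=0$. Define
$$\zeta=\frac1{1+c}\Big(\sigma-\frac\delta\tau(1-\bar\alpha)\Big)^+-\min\Big(\frac{\max(-\sigma,0)}{1+c},\ \frac\delta\tau\beta\Big),$$
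$$\eta=\eta^0-c\zeta,\qquad\omega=\omega^0+\zeta,\qquad\mu=\zeta_t .$$
If $\tau\|\sigma\|_\infty\le\delta$, then $\zeta$ runs from $0$ to $\sigma/(1+c)$. So the trajectory runs from $z_i'$ to $P_Az_i'$.

We check (ii). On $D\setminus A$ we have $m_t=\mu=0$ and $\gamma=\delta$, so it holds for small $\tau$. On $A\cap\{\sigma=0\}$ we have $\mu=0$ and $\omega=\eta$, so it follows from (3). Where $\sigma\ne0$, we have $\gamma=\delta(1-\alpha)$ and $m_t=\delta\beta'$, and there are two cases.

- If $\sigma>0$, then $\mu\ge0$ and $\tau(\eta-\omega)=\min(\tau\sigma,\delta(1-\bar\alpha))\le\gamma$. Equality holds a.e. where $\mu>0$ or $m_t>0$.
- If $\sigma<0$, then $\omega\ge\eta$. The function $m_t+\tau\mu$ vanishes until $\omega=\eta$. From then on, $\omega=\eta$ and $\mu=0$.

Next, $\int\|\zeta_t\|_\infty\,dt\le2\|\sigma\|_\infty$. Indeed, each of the two terms of $\zeta$ changes only while the monotone function $\delta(1-\bar\alpha)/\tau$, respectively $\delta\beta/\tau$, lies in $[0,\|\sigma\|_\infty]$. This bounds $\mathcal B$.

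Since $\eta_t+c\mu=0$ and $\omega_t=\mu$, the only residual is $F=-\nabla\eta$. It satisfies $|F|\le|\nabla\eta^0|+|\nabla\sigma|$. Choose the contact blocks so short that $\|F\|_{L^2}\le\varepsilon'$ on each, and that all blocks fit strictly inside $I$. This choice does not depend on $\rho,\delta,\tau$.

*Total error.* Apart from the terms $\varpi(\rho)\mathcal B$, each block adds at most $3\varepsilon'$: one for replacing $z_{i-1}$ by $z_i'$, one for $F$, and one for replacing $M_iz_i'$ by $z_i$. Replacing $z_k$ by $(0,\tilde f^\pm)$ adds at most $\varepsilon$. Finally, choose $\rho_*$ so that the finitely many terms $\varpi(\rho)\mathcal B$ sum to at most $\varepsilon/2$. ∎

## 5. Proof of Theorem A

Fix $0<\varepsilon<T/4$ with $16\,\varepsilon|\nu|^{1/2}\le c|D|^{1/2}$, and put $\varepsilon_n=2^{-n}\varepsilon$. Choose $k_1<k_2<\cdots$ with $k_n\ge N(\varepsilon_n)$, and write $F_n^\pm=f_{k_n}^\pm$. For $n\ge1$, let
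$$C_n=\{t:|t-T/2|\le2^{-n-1}T\}.$$
Let $I_n$ and $I_n'$ be the closures of the left and right components of $C_n\setminus C_{n+1}$. Both are longer than $\varepsilon_n$.

Propositions 2 and 6, with tolerance $\varepsilon_n$, give profiles realizing
$$F_n^\pm\longmapsto F_{n+1}^\pm\ \text{ on }I_n,\qquad F_{n+1}^\pm\longmapsto F_n^\mp\ \text{ on }I_n' .$$
Let $(\hat m_n,\hat\gamma_n)$ be the sum of these two profiles.

**The direction.** Choose $0\le f\in C_c^\infty(D)$ with $\|(0,f-F_1^+)\|\le\varepsilon$, and a bump $\alpha$ on $[T/8,T/4]$. Put
$$\eta=\alpha f,\qquad\omega=\bar\alpha f,\qquad\mu=\omega_t,\qquad h=\eta_t+c\mu-\Delta\eta. \tag{5}$$
Extended by zero, $h$ lies in $C_c^\infty(Q)$. The triple in (5) satisfies (ii) and (iii) of Lemma 5 when $\gamma=m_t=0$, and its residuals vanish.

Choose $\rho_0<a/2$ so that $\varpi(\rho_0)\mathcal B\le\varepsilon$ for this triple and for the constant triples $(0,F_1^\pm,0)$. Choose $\tau_0$ so that these triples satisfy (i) for $\rho=\rho_0$ and $\tau\le\tau_0$.

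**The state.** Choose $\rho_n,\delta_n,\tau_n>0$ inductively, in this order. Take $\rho_n\le\rho_{n-1}/2$ below both thresholds $\rho_*$ of step $n$. Take $\delta_n$ with
$$\delta_n\big(1+\|\hat m_n\|_{C^{n+1}}+\|\hat\gamma_n\|_{C^{n+1}}\big)\le2^{-n-1}\min(\rho_n,\tau_{n-1}). \tag{6}$$
Take $\tau_n\le\min(\tau_{n-1}/2,\rho_n/4)$ below both thresholds $\tau_*(\rho_n,\delta_n)$.

Let $\psi$ increase smoothly from $0$ to $1$ within $(0,T/8)$, and define
$$m^0=a\chi-\sum_n\delta_n\hat m_n(\cdot,T/2),\qquad m=\psi\,m^0+\sum_n\delta_n\hat m_n,\qquad\gamma=\sum_n\delta_n\hat\gamma_n .$$
By (6), the series converge in every $C^k$, and (3) holds. For $t\ge T/8$,
$$m-a\chi=\sum_n\delta_n\big(\hat m_n(\cdot,t)-\hat m_n(\cdot,T/2)\big).$$
On $C_N$, only the terms with $n\ge N$ contribute. Thus $C_N$, $I_N$ and $I_N'$ are $\rho_N$-flat, and $[T/8,T]$ is $\rho_0$-flat. Let $y=m-\gamma$, and define $u$ by (1).

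**The difference quotients.** Take $\tau=\tau_N$. Since $Z_\tau(T/8)=0$, Lemma 5 and (5) give
$$\|Z_\tau(T/4)-\iota(0,F_1^+)\|\le2\varepsilon .$$
On $I_1,\dots,I_N$, Proposition 6 carries the pattern to $F_{N+1}^+$. The added error is at most $2\sum\varepsilon_n=2\varepsilon$.

On $C_{N+1}\subset C_N$, apply Lemma 5 with $\rho=\rho_N$ and
$$(\eta,\omega,\mu)=\big(0,\ F_{N+1}^+,\ -m_t/\tau_N\big).$$
Conditions (i)–(iii) hold, and (6) gives $|\mu|\le2^{-N}$. So the error added on $C_{N+1}$ tends to zero as $N\to\infty$.

On $I_N',\dots,I_1'$, the pattern returns to frequency $k_1$ with $N$ changes of sign. The added error is at most $2\varepsilon$. On $[3T/4,T]$, a constant triple adds at most $\varepsilon$. Hence, for large $N$,
$$\big\|Z_{\tau_N}(t)-\iota\big(0,\,1_D+(-1)^NR_{k_1}\big)\big\|\le8\varepsilon\qquad(3T/4\le t\le T).$$

Put $W^\tau=\int\omega_r^\tau\,d\nu$. For these $t$ and $N$,
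$$(-1)^N\big(W^{\tau_N}(t),R_{k_1}\big)_H\ge c|D|-8\varepsilon|\nu|^{1/2}|D|^{1/2}\ge\tfrac12c|D| .$$
So $W^\tau$ has no weak limit in $L^2(Q)$.

Both $\eta^\tau$ and $W^\tau$ are bounded in $L^2(Q)$, and (1) gives
$$W^\tau=\int_0^t(h+\Delta\eta^\tau)\,dt'-\eta^\tau .$$
If $\eta^\tau$ converged in $\mathcal D'(Q)$, it would converge weakly in $L^2(Q)$. Then $W^\tau$ would converge in $\mathcal D'(Q)$, and hence weakly in $L^2(Q)$. This contradiction proves the first assertion.

**Smooth controls for $\nu=c\delta_r$.** Here $a>r$. Take $\rho_0<\min(r,a-r)$, and choose $\chi$ of the form
$$a\chi=r\chi_1+(a-r)\chi_2,$$
where $\chi_1,\chi_2\in C_c^\infty(\Omega;[0,1])$, $\chi_2=1$ on $D$, and $\chi_1=1$ on $\operatorname{supp}\chi_2$.

Replace $\psi m^0$ by $\psi_1r\chi_1+\psi_2(m^0-r\chi_1)$. Here $\psi_1,\psi_2$ are like $\psi$, and $\psi_2$ starts to rise only after $\psi_1$ has reached $1$. Nothing changes after $T/8$. Now
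$$w=(m-r)^+=\psi_2(m^0-r\chi_1)+\sum_n\delta_n\hat m_n$$
is smooth, and therefore so is $u$.

**Density.** If $\nu$ charges every interval $(0,\varepsilon)$, then $a$ can be arbitrarily small. Carry out the construction on a short interval $(0,T')$. By (6), $\|u\|_\infty\le Ca$ with $C$ independent of $a$. Continue $u$ on $(T',T)$ by any given $u_0\in L^2(Q)$. By causality, the quotients still fail to converge. Taking first $T'$ and then $a$ small makes $u$ arbitrarily close to $u_0$. ∎

## 6. Proof of Theorem B

Steps 1–3 use Barbu's adapted penalization [1]. Step 4 uses Lemma 1 in place of the missing derivative. We suppress the index $r$, and $\iint$ denotes integration with respect to $dx\,dt\,d\nu$.

**Step 1: penalization.** Let $\beta(\lambda)=\int_0^\lambda\min(\xi^+,1)\,d\xi$ and $\beta_n(s)=\operatorname{sgn}(s)\,\beta(n(|s|-r))$. Let $S_n$ be the solution map of (1) with the play law replaced by $w_t=\beta_n(y-w)$. This is a semilinear system with a monotone, globally Lipschitz, $C^1$ nonlinearity. Hence $S_n$ is well defined, Lipschitz and Gâteaux differentiable on $L^2(Q)$.

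For a bounded sequence of controls $u_n$ with states $(y_n,w_n)$, put
$$s_n=y_n-w_n,\qquad b_n=\beta_n'(s_n)\ge0,\qquad d_n=(|s_n|-r)^+ .$$
Since $\lambda-1\le\beta(\lambda)\le\lambda\beta'(\lambda)$,
$$d_n\le(1+|\partial_tw_n|)/n,\qquad|\partial_tw_n|\le b_nd_n. \tag{7}$$
Testing with $\partial_ty_n$ and using $\int_0^t\beta_n(s_n)\partial_ts_n\ge0$ gives
$$\int_0^t\|\partial_t(y_n,w_n)\|^2+\tfrac12\|\nabla y_n(t)\|^2\le\int_0^t(u_n,\partial_ty_n). \tag{8}$$
Solutions of (1) satisfy (8) with equality. By (7) and (8), $(y_n)$ is precompact in $L^2(Q)$ and $\|d_n\|_{L^2}\le C/n$.

Suppose $u_n\rightharpoonup\tilde u$, and let $(\tilde y,\tilde w)$ solve (1) for $\tilde u$, with stop $\tilde s$. Pointwise,
$$(\partial_tw_n-\tilde w_t)(s_n-\tilde s)\ge-|\tilde w_t|\,d_n .$$
Hence, for every $t$,
$$\tfrac12\|(y_n-\tilde y,\,w_n-\tilde w)(t)\|^2\le\int_0^t(u_n-\tilde u,\,y_n-\tilde y)+C/n\longrightarrow0 .$$
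So $S_n(u_n)\to S(\tilde u)$ in $L^2(Q)$. Monotonicity and compactness show in the same way that each $S_n$ maps weakly convergent sequences to strongly convergent ones.

If $u_n\to\tilde u$ strongly, compare (8) at $t=T$ with the equality for the limit. Weak lower semicontinuity then gives
$$(y_n,w_n)\to(\tilde y,\tilde w)\quad\text{strongly in }H^1(0,T;\mathcal H). \tag{9}$$

**Step 2: approximate adjoints.** Fix a closed ball around $u$ on which $u$ minimizes $J$. Define $J_n$ like $J$, with $S_n$ in place of $S$. Let $u_n$ minimize $J_n+\frac12\|\cdot-u\|^2$ on the ball. Then
$$J_n(u_n)+\tfrac12\|u_n-u\|^2\le J_n(u)\to J(u),$$
while Step 1 gives $\liminf J_n(u_n)\ge J(u)$. Thus $u_n\to u$, and (9) holds with limit $(y,w)$.

Let $g_n=\nabla j(y_n)$, so that $g_n\to g$. Let $(p_n,q_n)$ solve
$$-\partial_tp_n-\Delta p_n+\int b_n(p_n-q_n)\,d\nu=g_n,\qquad-\partial_tq_n=b_n(p_n-q_n), \tag{10}$$
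with zero data at $T$. For large $n$, optimality gives $p_n+\kappa u_n+u_n-u=0$. Hence $p_n\to p$ strongly in $L^2(Q)$.

Testing (10) with $(p_n,q_n)$ bounds this pair in $L^\infty(0,T;\mathcal H)$, bounds $p_n$ in $L^2(0,T;V)$, and gives $\iint b_n(p_n-q_n)^2\le C$. Let $q$ be a weak limit of a subsequence of $q_n$. Integrate the second equation of (10) in $r$, add it to the first, and pass to the limit. This gives (B1).

**Step 3: (B2) and (B3).** By (7),
$$\iint|\partial_tw_n|\,|p_n-q_n|\le\Big(\iint b_n(p_n-q_n)^2\Big)^{1/2}\Big(\iint|\partial_tw_n|\,d_n\Big)^{1/2}\to0 .$$
Together with (9), this shows that $q_n\to p$ in measure on $\{w_t\ne0\}$.

By (9), we may also assume that $s_n\to s$ uniformly in $t$ for a.e. $(x,r)$. Fix a closed interval $I\subset[0,T]$ whose endpoints are rational or equal to $T$. The sets
$$O_k=\{(x,r):\max_I|s_n|<r\text{ for all }n\ge k\}$$
cover $\{\max_I|s|<r\}$ up to a null set. On $O_k\times I$ we have $b_n=0$ for $n\ge k$. So $q_n$ is independent of $t$ there, and is zero if $T\in I$. These properties pass to weak limits, which proves (B2).

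Multiply the equations in (10) by $\Phi'(p_n)$ and $\Phi'(q_n)$, respectively. Convexity of $\Phi$ gives
$$-\partial_t\Big(\Phi(p_n)+\int\Phi(q_n)\,d\nu\Big)-\Delta\Phi(p_n)\le g_n\Phi'(p_n).$$
Let $\overline\Phi$ be a weak $L^2$ limit of a subsequence of $\Phi(q_n)$. Then $\overline\Phi\ge\Phi(q)$ by convexity, and its other properties follow from the two preceding paragraphs. This proves (B3).

**Step 4: the sign conditions.** Let $\nu=c\delta_r$. Then (B1) determines $q$, because the functions $\phi_t$ are dense in $L^2(Q)$.

Take $\sigma\in H^1(0,T;H)$ with $\sigma(0)=0$, and $\mu\in L^2(Q)$, such that
$$w_t+\tau\mu\in N_r(s+\tau\sigma)\qquad(0<\tau\le1). \tag{11}$$
Put $\eta=\sigma+\int_0^t\mu$. This function need not have any spatial regularity. Let $\eta_k$ be its projection onto the first $k$ Dirichlet eigenfunctions, so that $\eta_k\to\eta$ in $H^1(0,T;H)$. Set
$$h_k=\partial_t\eta_k-\Delta\eta_k+c\mu\in L^2(Q).$$

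Apply Lemma 1 in the direction $h_k$, with $Z=(\eta_k,\eta_k-\sigma)$ and multiplier $\mu$. Condition (2) is (11), and the only residual is $e_r=\partial_t(\eta_k-\eta)$. Therefore
$$\epsilon_k:=\sup_{0<\tau\le1}\Big\|\frac{S(u+\tau h_k)-S(u)}\tau-\eta_k\Big\|_{L^2(Q)}\longrightarrow0 .$$
Use local minimality, let $\tau\downarrow0$ with $k$ fixed, and then apply (B1) with $\phi=\eta_k$. With inner products in $L^2(Q)$, we obtain
$$-\|g\|\,\epsilon_k\le(g,\eta_k)-(p,h_k)=c\,(q,\partial_t\eta_k)-c\,(p,\mu).$$
Letting $k\to\infty$ gives
$$(q,\sigma_t)+(q-p,\mu)\ge0 .$$

Condition (11) holds for $\sigma=0$ and any $\mu\in L^2(Q)$ with $\mu\in N_r(s)$ a.e. This gives $\pm(q-p)\ge0$ on $\{s=\pm r\}$. It also holds for $\mu=0$ and $\sigma=v-s$ with $v$ as in (B4), since $N_r^{-1}(w_t)$ is convex. This gives the second inequality of (B4). ∎

**Remark (the meaning of (B3)).** Consider a single play. Suppose that, locally, $|s|<r$ before a smooth graph $t=t_e(x)$ and $w_t\ne0$ after it. Suppose also that $p$ is continuous, and $C^2$ up to the graph from each side. Let $q^-$ and $\overline\Phi^-$ denote the values before the graph.

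By (B1), the singular part of $\Delta p$ is $c(q^--p)\,\delta(t-t_e(x))$. The singular part of (B3) then gives
$$\Phi(q^-)\le\overline\Phi^-\le\Phi(p)+\Phi'(p)(q^--p).$$
For strictly convex $\Phi$ this forces $q^-=p$ on the graph. Thus (B3) determines the constants that (B2) leaves free.

## References

1. V. Barbu, *Optimal Control of Variational Inequalities*, Pitman, 1984.
2. S. Blomeyer, C. Christof, Directional differentiability for the solution map of the bilateral parabolic obstacle problem, arXiv:2609.12979.
3. M. Brokate, C. Christof, Strong stationarity conditions for optimal control problems governed by a rate-independent evolution variational inequality, *SIAM J. Control Optim.* 61 (2023); arXiv:2205.01196.
4. M. Brokate, C. Christof, Directional differentiability for solution operators of sweeping processes with convex polyhedral admissible sets, arXiv:2503.17740.
5. M. Brokate, K. Fellner, M. Lang-Batsching, Weak differentiability of the control-to-state mapping in a parabolic equation with hysteresis, arXiv:1905.01863.
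6. M. Brokate, P. Krejčí, Weak differentiability of scalar hysteresis operators, *Discrete Contin. Dyn. Syst.* 35 (2015).
7. C. Christof, Sensitivity analysis and optimal control of obstacle-type evolution variational inequalities, *SIAM J. Control Optim.* 57 (2019).
8. N. Depauw, Non unicité des solutions bornées pour un champ de vecteurs BV en dehors d'un hyperplan, *C. R. Math. Acad. Sci. Paris* 337 (2003).
9. R. Kaufman, J.-M. Wu, Parabolic potential theory, *J. Differential Equations* 43 (1982).
10. F. Mignot, J.-P. Puel, Optimal control in some variational inequalities, *SIAM J. Control Optim.* 22 (1984).
11. E. G. Mishchenko, P. F. Pshenichka, Reversible temperature exchange upon thermal contact, arXiv:1702.08845.
12. C. Münch, Global existence and Hadamard differentiability of hysteresis reaction–diffusion systems, *J. Evol. Equ.* 18 (2018); arXiv:1612.04182.
13. C. Münch, Optimal control of reaction-diffusion systems with hysteresis, *ESAIM Control Optim. Calc. Var.* 24 (2018).
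14. A. Visintin, *Differential Models of Hysteresis*, Springer, 1994.
15. S. Xu, L. Cao, Numerical analysis of parabolic equations with Prandtl–Ishlinskii hysteresis of play type, arXiv:2609.23676.
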